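\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Exponential times for multiple wells]{A short proof of stability over exponential times for the Gross--Pitaevskii equation with a multiple well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the one-dimensional semiclassical Gross--Pitaevskii equation with $n$ wells, Bambusi and Sacchetti found a manifold, close to the span of the first $n$ linear modes, which solutions follow for exponentially long times. We give a short and self-contained proof of their theorem. The normal form is an approximate fixed point of one explicit map, built from a band-limited time average and from Poincar\'e's symmetric generating function. No expansion in monomials, small divisor estimate, Lie transform or pseudodifferential calculus is needed. The argument also replaces the factor $\hbar^{3/2}$ in the smallness condition and in the exponent by $\hbar$, the size of the spectral gap.
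\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Gross--Pitaevskii equation
\begin{equation}\label{nls}
i\hbar\dot\psi^t=H_0\psi^t+\epsilon|\psi^t|^{2\sigma}\psi^t,\qquad
H_0=-\hbar^2\frac{d^2}{dx^2}+V,\qquad \|\psi^0\|_{L^2}=1,
\end{equation}
on the real line. Here $\sigma\ge1$ is an integer, $\epsilon$ is real, and $V$ is a confining potential with $n$ wells of equal depth and curvature.

For small $\hbar$ the first $n$ eigenvalues of $H_0$ form a narrow group, separated from the others by a gap of order $\hbar$. When $\epsilon=0$ the corresponding eigenspace $\Phi_0$ is invariant, and the motion in it describes tunneling between the wells. One would like to know for how long this finite dimensional picture survives when $\epsilon\ne0$.

For two wells, the reduction to $\Phi_0$ was justified on the tunneling time scale in \cite{GMS,Sa}. In \cite{BS06} the conservation laws were used to keep solutions near $\Phi_0$ for all times, with an accuracy that is a power of $\epsilon$. Exponential accuracy was reached by Bambusi and Sacchetti \cite{BS}. They deformed $\Phi_0$ into a manifold $\M$ such that solutions starting exponentially close to $\M$ stay exponentially close to it for exponentially long times, with no non-resonance assumption. Later, Kristiansen and Wulff \cite{KW} constructed exponentially accurate slow manifolds for a general class of Hamiltonian systems with infinitely many fast variables; their stability estimate covers polynomially long times.

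The proof in \cite{BS} sorts monomials into coupling and non coupling ones by means of Weyl's law. It then solves the homological equation for five types of terms, estimates an infinite matrix with small divisors, and composes a large number of Lie transforms. The algebra property of the phase space comes from pseudodifferential calculus. Here we prove the main result, Theorem 2 of \cite{BS}, without these steps and with better powers of $\hbar$. Remark \ref{reading} compares the statements and discusses a factor $\hbar$ that is misplaced in the time range printed in \cite{BS}. We do not revisit the applications to the discrete nonlinear Schr\"odinger equation.

Two devices account for the simplification. First, we average along the linear flow against a kernel whose Fourier transform is supported inside the gap. The homological equation is then solved by an integral which is bounded in the supremum norm, whatever the spectrum may be. Second, we write the old and the new variables as $v+a(v)$ and $v-a(v)$. The conjugacy problem then becomes a single equation $F=\Gamma(F)$, where $\Gamma$ is explicit and preserves Hamiltonian vector fields. Cauchy's inequality shows that $\Gamma$ is a contraction up to a small loss of domain, and this gives the exponential estimate.

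Both devices have a history. Band-limited averages come from quasi-adiabatic continuation in quantum lattice systems \cite{HW,BMNS}, and Yin and Lucas \cite{YL} iterated them to obtain stretched exponential time scales in that setting. The symmetric change of variables is the one given by Poincar\'e's generating function, see \cite{W}. Iteration on shrinking complex domains is Neishtadt's method \cite{N}, and a fixed point form of it for periodic averaging is in \cite{CCMM}. From \cite{BS} we keep the role of Gauge invariance and the idea of measuring the distance from $\M$ in a norm whose weights are constant on clusters of eigenvalues. Our contribution is to combine these ideas in the map $\Gamma$.

Section \ref{results} contains the assumptions and the statements. The stability theorem is proved in Section \ref{proof}. In Appendix \ref{algebra} the algebra property is obtained by integration by parts.

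\section{Main results}\label{results}

\subsection{Linear theory}

\begin{hypothesis}\label{hyp}
The potential $V\in C^\infty(\R)$ is real and satisfies:
\begin{itemize}
\item[i.] $V\ge1$, with equality exactly at $n$ points $x_1,\dots,x_n$, and $V''(x_j)=\kappa>0$ for every $j$;
\item[ii.] $V(x)\ge C^{-1}\langle x\rangle^2$, where $\langle x\rangle=\sqrt{1+x^2}$;
\item[iii.] for some $m\ge2$ and all $k\ge0$, $|V^{(k)}(x)|\le C_k\langle x\rangle^{m-k}$.
\end{itemize}
\end{hypothesis}

These are the assumptions of \cite{BS}, without the matching of higher derivatives at the minima. The letter $C$ stands for positive constants independent of $\hbar$, $\epsilon$, $t$ and the initial datum.

The operator $H_0\ge1$ is self-adjoint, with eigenvalues $\lambda_1<\lambda_2<\cdots$ and an orthonormal basis of real eigenfunctions $\varphi_k$ in the Schwartz class \cite{BeSh}. We use the harmonic approximation \cite[Theorem 1.1]{Si}: for fixed $k$ and $\hbar\to0$, the ratio $(\lambda_k-1)/\hbar$ tends to the $k$-th term of the list in which each of the numbers $(2j+1)\sqrt{\kappa/2}$, $j=0,1,\dots$, is repeated $n$ times. Moreover, by ii.\ and min-max comparison with a harmonic oscillator, $\lambda_k\ge C^{-1}\hbar k$ for all $k$. Hence there is $c_0>0$ such that, for small $\hbar$ and $g:=c_0\hbar$,
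\begin{equation}\label{spec}
\lambda_n\le2,\qquad \lambda_{n+1}-\lambda_n\ge g,\qquad \lambda_k\ge2gk\quad(k\ge1).
\end{equation}
Let $\Pi$ be the orthogonal projector onto $\Phi_0:=\operatorname{span}(\varphi_1,\dots,\varphi_n)$ and $\Pi_c:=\I-\Pi$. Put $\omega:=(\lambda_n-\lambda_1)/2$, so that $\omega=o(\hbar)$.

\subsection{The nonlinear system: phase space}

For an integer $s\ge0$ let $\X^s$ be the domain of $H_0^{s/2}$, with norm
\[
\|\psi\|_s^2:=\sum_k\lambda_k^s|\psi_k|^2,\qquad \psi=\sum_k\psi_k\varphi_k .
\]

\begin{theorem}\label{thm-alg}
For every integer $s\ge1$ and $0<\hbar\le1$ one has
\[
\|\psi\phi\|_s\le C\hbar^{-1/2}\|\psi\|_s\|\phi\|_s,\qquad\psi,\phi\in\X^s .
\]
\end{theorem}

The proof is in Appendix \ref{algebra}. From now on $s\ge1$ is fixed, and $d(\cdot,\cdot)$ is the distance in $\X^s$. By Theorem \ref{thm-alg} and the usual contraction argument, \eqref{nls} has a unique local mild solution in $\X^s$. It conserves the $L^2$ norm and can be continued as long as it is bounded in $\X^s$.

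\subsection{The nonlinear system: the approximately invariant manifold}

The small parameter is
\[
\mu:=\omega+\frac{|\epsilon|}{\hbar^\sigma}.
\]

\begin{theorem}\label{main}
Fix an integer $s\ge1$ and $R\ge1$. There are $\hbar_*,\mu_*,C>0$ such that, for $\hbar<\hbar_*$ and $0<\mu\le\mu_*\hbar$, there is an analytic manifold $\M\subset\X^s$ of real dimension $2n$ with the following properties.
\begin{itemize}
\item[i.] $\M=\T(\D)$, where $\D\subset\Phi_0$ is a ball centered at $0$ of fixed radius larger than $R$, and $\T$ is an embedding with
\[
\|\T(u)-u\|_s\le C\mu/\hbar,\qquad u\in\D .
\]
\item[ii.] Let $\|\psi^0\|_{L^2}=1$ and $\|\psi^0\|_s\le R$, and put
\[
d_0:=d(\psi^0,\M),\qquad \delta:=\max\{d_0,\ e^{-\mu_*\hbar/\mu}\}.
\]
Then for $|t|\le\hbar/(C\mu\delta)$ the solution of \eqref{nls} exists and satisfies
\begin{equation}\label{concl}
d(\psi^t,\M)\le C\delta,\qquad \|\Pi_c\psi^t\|_s\le C\Big(\frac\mu\hbar+d_0\Big).
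\end{equation}
\end{itemize}
\end{theorem}

In the parameters used in \cite{BS} this gives the following.

\begin{corollary}\label{cor}
Assume in addition $\mu<\mu_*\hbar^{3/2}$ and put
\[
\delta':=\max\Big\{d_0,\ \exp\Big[-\frac{\mu_*\hbar^{3/2}}{2\mu}\Big]\Big\}.
\]
Then $d(\psi^t,\M)\le C\delta'$ and $\|\Pi_c\psi^t\|_s\le C(\mu\hbar^{-3/2}+d_0)$ for $|t|\le\hbar/(C\mu\delta')$. If $d_0\le\hbar^2\delta'$, in particular if $\psi^0\in\M$, they hold for $|t|\le1/(C\hbar\mu\delta')$.
\end{corollary}

\begin{proof}
With $\beta:=\mu_*\hbar^{3/2}/\mu>1$ and $\hbar\le1$ one has
\[
e^{-\mu_*\hbar/\mu}=e^{-\beta/\sqrt\hbar}\le e^{-1/(2\sqrt\hbar)}e^{-\beta/2}.
\]
So $\delta\le\delta'$ always, and $\delta\le C\hbar^2\delta'$ when $d_0\le\hbar^2\delta'$.
\end{proof}

\begin{remark}\label{reading}
Corollary \ref{cor} and Theorem \ref{main}.i contain Theorem 2 of \cite{BS} in the form in which it is proved there. The printed statement differs from its proof in three places.

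(a) The construction in \cite{BS} takes place in a fixed ball of $\X^s$. Thus the data are bounded, and $\Phi_0$ stands for a ball of $\Phi_0$.

(b) The bound on $\Pi_c\psi^t$ is printed without the term $d_0$. It therefore presupposes $d_0\le C\mu\hbar^{-3/2}$, as one sees at $t=0$.

(c) The time range is printed as $|t|\le1/(C\hbar\mu\delta')$. It is deduced from Theorem 7 of \cite{BS}, which gives $|\tau|\le1/(C\mu\delta')$ in the rescaled time $\tau=t/\hbar$ introduced in Subsection 3.1 there. This means $|t|\le\hbar/(C\mu\delta')$. We obtain this range for all data, and the longer printed range when $d_0\le\hbar^2\delta'$. For the remaining data the printed range is not established, either in \cite{BS} or here.
\end{remark}

\section{Proof of the main results}\label{proof}

\subsection{Hamiltonian formalism}

Put $\tau=t/\hbar$ and $\psi(\tau)=e^{i\lambda_1\tau}\psi^{t}$. By Gauge invariance, \eqref{nls} becomes
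\begin{equation}\label{eq}
\psi'=-iL\psi+f(\psi),
\end{equation}
where
\[
L:=(H_0-\lambda_1)\Pi_c,\qquad f(\psi):=-i(H_0-\lambda_1)\Pi\psi-i\epsilon|\psi|^{2\sigma}\psi .
\]
The eigenvalues of $L$ are $\nu_k=0$ for $k\le n$ and $\nu_k=\lambda_k-\lambda_1\ge g$ for $k>n$. The group $U_\tau:=e^{-i\tau L}$ is isometric on $\X^s$ and fixes every point of $\Phi_0$.

We regard $\X^s$ as a real Hilbert space. Its complexification $\X^s_{\mathbb C}$ is obtained by treating $\psi$ and $\bar\psi$ as independent variables; the points of $\X^s$ are called real. The norm extends to $\X^s_{\mathbb C}$, the maps $U_\tau$ extend to isometries, and $f$ extends to a polynomial map. Let $B_r\subset\X^s_{\mathbb C}$ be the open ball of radius $r$ about $0$. Let $\A_r$ be the space of bounded holomorphic maps $F:B_r\to\X^s_{\mathbb C}$, with the supremum norm $|F|_r$. Cauchy's inequality gives $\|DF\|\le|F|_r/h$ on $B_{r-h}$. Theorem \ref{thm-alg}, applied $2\sigma$ times, gives
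\begin{equation}\label{fbound}
|f|_r\le C_r\mu\qquad\text{for every } r .
\end{equation}

Write $\langle\psi,\xi\rangle:=\operatorname{Re}\int\bar\psi\xi\,dx$. We call $F\in\A_r$ \emph{admissible} if it maps real points to real points and, at real points,
\begin{itemize}
\item[--] it commutes with the Gauge transformations $\psi\mapsto e^{i\theta}\psi$;
\item[--] it is Hamiltonian: $dK(\psi)\xi=\langle iF(\psi),\xi\rangle$ for some real function $K$.
\end{itemize}
By Poincar\'e's lemma, the last condition says that the real-linear operator $iDF(\psi)$ is symmetric for $\langle\cdot,\cdot\rangle$. The field $f$ is admissible, with
\[
K=\tfrac12\langle(H_0-\lambda_1)\Pi\psi,\psi\rangle+\frac{\epsilon}{2\sigma+2}\int|\psi|^{2\sigma+2}dx .
\]

\subsection{The homological equation}

Let
\[
\chi(\tau):=c\,g\Big(\frac{\sin(g\tau/4)}{g\tau/4}\Big)^4,\qquad\text{with $c$ such that }\int\chi=1 .
\]
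Its Fourier transform $\hat\chi(\nu)=\int e^{i\nu\tau}\chi(\tau)d\tau$ is a multiple of the fourfold convolution of the indicator function of $[-g/4,g/4]$. So $\hat\chi$ is real and even, and it vanishes for $|\nu|\ge g$. Also $\frac12\int|\tau|\chi\,d\tau=b/\hbar$, with $b$ independent of $\hbar$.

For $F\in\A_r$ put $F^\tau:=U_{-\tau}\circ F\circ U_\tau$ and define, pointwise on $B_r$,
\[
Y_F:=\int_\R\chi(\theta)F^\theta\,d\theta,\qquad
a_F:=\frac12\int_\R\chi(\theta)\int_\theta^0F^{\theta'}d\theta'\,d\theta .
\]
These fields are linear in $F$, belong to $\A_r$, and are admissible if $F$ is. They satisfy
\begin{equation}\label{hom}
|Y_F|_r\le|F|_r,\qquad |a_F|_r\le\frac b\hbar|F|_r,\qquad
\partial_\tau a_F^\tau=\tfrac12(F-Y_F)^\tau .
\end{equation}
The last identity is the homological equation. It holds because $a_F^\tau$ is given by the same formula as $a_F$, with the inner integral running from $\tau+\theta$ to $\tau$.

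\subsection{An almost conserved norm}

Divide the sequence $(\lambda_k)_{k>n}$ into clusters by cutting it wherever two consecutive terms differ by at least $g$. If $\lambda_j\le\lambda_k$ lie in the same cluster, then by \eqref{spec}
\[
\lambda_k-\lambda_j\le gk\le\lambda_k/2 .
\]
Let $E_k$ be the smallest element of the cluster of $\lambda_k$, and put
\[
Q(y):=\sum_{k>n}E_k^s|y_k|^2 .
\]
Then $Q\circ U_\tau=Q$, and for $k,l>n$ one has $E_k=E_l$ whenever $|\nu_k-\nu_l|<g$. Moreover
\begin{equation}\label{equiv}
2^{-s}\|\Pi_cy\|_s^2\le Q(y)\le\|\Pi_cy\|_s^2,\qquad |dQ(y)\xi|\le2\|\Pi_cy\|_s\|\xi\|_s .
\end{equation}

\begin{lemma}\label{cubic}
If $F\in\A_{r+1}$ is admissible and $y\in B_r$ is real, then
\[
|dQ(y)Y_F(y)|\le2|F|_{r+1}\|\Pi_cy\|_s^3 .
\]
\end{lemma}

\begin{proof}
Write $Y=Y_F$, $u=\Pi y$ and $z=\Pi_cy$. By Taylor's formula and Cauchy's inequality,
\[
\|Y(y)-Y(u)-DY(u)z\|_s\le|F|_{r+1}\|z\|_s^2 .
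\]
It is therefore enough to show that $dQ(y)=dQ(z)$ annihilates $Y(u)$ and $DY(u)z$. Since $U_\tau u=u$, we have $Y(u)_k=\hat\chi(\nu_k)F(u)_k=0$ for $k>n$, which settles the first vector.

For the second we may assume, by density, that $z$ has finitely many nonzero components. Write
\[
(iDF(u)z)_k=\sum_l(\alpha_{kl}z_l+\beta_{kl}\bar z_l).
\]
The matrix $\alpha$ is Hermitian, because $iDF(u)$ is symmetric. Averaging multiplies $\alpha_{kl}$ by $\hat\chi(\nu_k-\nu_l)$ and $\beta_{kl}$ by $\hat\chi(\nu_k+\nu_l)$, and the latter factor is zero for $k,l>n$. Thus
\[
dQ(z)DY(u)z=2\operatorname{Im}\sum_{k,l>n}E_k^s\,\hat\chi(\nu_k-\nu_l)\,\alpha_{kl}\,\bar z_kz_l .
\]
Since $E_k=E_l$ in every nonzero term, the matrix in this sum is Hermitian. So the sum is real.
\end{proof}

\subsection{Normal form construction}

Given $F$, write $Y=Y_F$ and $a=a_F$, and define
\begin{equation}\label{Gamma}
\Gamma(F)(v):=Y(v)+\big(\I-Da(v)\big)f\big(v+a(v)\big)-\big(\I+Da(v)\big)Y\big(v-a(v)\big)
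\end{equation}
on any ball where the right-hand side makes sense.

If $F$ is admissible, so is $\Gamma(F)$. Reality and Gauge covariance are clear. If $G$ is a field with Hamiltonian $K$, the symmetry of $iDa$ gives
\[
d\big[K(v\pm a)\big]\xi=\langle iG(v\pm a),\xi\pm Da\,\xi\rangle=\langle i(\I\mp Da)G(v\pm a),\xi\rangle .
\]
Taking $G=f$ and $G=Y$, we see that each term of \eqref{Gamma} is Hamiltonian.

The next lemma shows that an approximate fixed point of $\Gamma$ is a normal form.

\begin{lemma}\label{conj}
Let $F\in\A_{r+2}$ be admissible, with $|a|_{r+2}\le1/16$. Then
\[
\T:=(\I+a)\circ(\I-a)^{-1}
\]
is an analytic diffeomorphism between two open subsets of $\X^s$ containing the real part of $B_r$. Both $\T$ and $\T^{-1}$ commute with Gauge transformations, are $2$-Lipschitz, and move points by at most $2|a|_{r+2}$. If $\psi(\tau)$ solves \eqref{eq} and stays in $B_r$, then $\tilde y(\tau):=U_{-\tau}\T^{-1}(\psi(\tau))$ is of class $C^1$ and
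\begin{equation}\label{nf}
\|\tilde y'-Y^\tau(\tilde y)\|_s\le2\,|\Gamma(F)-F|_{r+1}.
\end{equation}
\end{lemma}

\begin{proof}
On $B_{r+1}$ we have $\|Da\|\le1/16$. So $\I\pm a$ are analytic diffeomorphisms of the real part of this ball onto their images, and they multiply distances by factors between $15/16$ and $17/16$. By the contraction principle the images contain the real part of $B_r$. This proves the statements on $\T$.

Put $\tilde\psi=U_{-\tau}\psi$ and $\tilde v=U_{-\tau}(\I+a)^{-1}\psi$. Then
\[
\tilde\psi'=f^\tau(\tilde\psi),\qquad \tilde\psi=\tilde v+a^\tau(\tilde v),\qquad \tilde y=\tilde v-a^\tau(\tilde v).
\]
By \eqref{hom}, $\tau\mapsto a^\tau$ is Lipschitz with values in $\A_{r+2}$, and $\partial_\tau a^\tau(v)$ is jointly continuous. With Cauchy's inequality this shows that $(\tau,v)\mapsto a^\tau(v)$ is $C^1$. Hence $\tilde v$ is $C^1$, by the implicit function theorem. With $A=Da^\tau(\tilde v)$ and $\dot a=\frac12(F-Y)^\tau(\tilde v)$ we get
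\[
\tilde\psi'=(\I+A)\tilde v'+\dot a,\qquad \tilde y'=(\I-A)\tilde v'-\dot a .
\]
Eliminating $\tilde v'$ gives $(\I+A)\tilde y'=(\I-A)f^\tau(\tilde\psi)-2\dot a$. By \eqref{Gamma}, this is
\[
(\I+A)\big(\tilde y'-Y^\tau(\tilde y)\big)=(\Gamma(F)-F)^\tau(\tilde v),
\]
and \eqref{nf} follows.
\end{proof}

\subsection{Quantitative estimates}

\begin{lemma}\label{iter}
For every $r>0$ there are $\mu_*,C>0$ such that, if $0<\mu\le\mu_*\hbar$, there is an admissible $F\in\A_{r+2}$ with
\[
|F|_{r+2}\le C\mu,\qquad |a_F|_{r+2}\le\frac1{16},\qquad |\Gamma(F)-F|_{r+1}\le C\mu\,e^{-2\mu_*\hbar/\mu}.
\]
\end{lemma}

\begin{proof}
Let $P:=C_{r+4}\,\mu\ge|f|_{r+4}$, as in \eqref{fbound}, and let $N$ be the integer part of $\hbar/(48bP)$. If $\mu_*$ is small enough, then $N\ge1$ and $2^{-N}\le e^{-2\mu_*\hbar/\mu}$. Put $h=1/N$ and $r_j=r+4-2jh$ for $0\le j\le N$.

Let $j<N$ and $|G|_{r_j}\le3P$. By \eqref{hom}, $|Y_G|_{r_j}\le3P$ and $|a_G|_{r_j}\le h/16$. So for $v\in B_{r_{j+1}}$ the points $v\pm a_G(v)$ lie in $B_{r_j-h}$. On that ball $\|Da_G\|\le1/16$, $\|Df\|\le P/h$ and $\|DY_G\|\le3P/h$. Dropping the index $G$, we write
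\[
\Gamma(G)-f=\big[f(v+a)-f(v)\big]-Da\,f(v+a)+\big[Y(v)-Y(v-a)\big]-Da\,Y(v-a).
\]
The four terms are bounded by $P/16$, $P/16$, $3P/16$ and $3P/16$. Therefore
\begin{equation}\label{ball}
|G|_{r_j}\le3P\quad\Longrightarrow\quad|\Gamma(G)-f|_{r_{j+1}}\le P/2 .
\end{equation}
For each $v$, the vector $\Gamma(G)(v)$ depends holomorphically on $G$. By \eqref{ball} and Cauchy's inequality in the variable $G$, its derivative has norm at most $1/2$ when $|G|_{r_j}\le2P$. Thus
\begin{equation}\label{contr}
|G|_{r_j},\,|G'|_{r_j}\le2P\quad\Longrightarrow\quad|\Gamma(G)-\Gamma(G')|_{r_{j+1}}\le\tfrac12|G-G'|_{r_j}.
\end{equation}

Now let $F_0=f$ and $F_{j+1}=\Gamma(F_j)$. These fields are admissible, and \eqref{ball} and \eqref{contr} give inductively
\[
|F_j|_{r_j}\le2P,\qquad |F_{j+1}-F_j|_{r_{j+1}}\le2^{-j-1}P\qquad(j<N).
\]
Since $r_N=r+2$, the field $F=F_{N-1}$ has the required properties.
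\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r=2^{s/2}(2R+6)$, the field $F$ of Lemma \ref{iter}, and the map $\T$ of Lemma \ref{conj}. Let $\D$ be the ball of radius $r$ in $\Phi_0$, and let $\M=\T(\D)$. Part i.\ follows from $|a_F|_{r+2}\le C\mu/\hbar$. Since $\M$ is Gauge invariant, we may prove \eqref{concl} for the solution $\psi(\tau)$ of \eqref{eq}.

If $\|\psi\|_s<r-1$ and $y=\T^{-1}(\psi)$, then $y\in B_r$ and $\Pi y\in\D$. As $\T$ and $\T^{-1}$ are $2$-Lipschitz,
\begin{equation}\label{dist}
\tfrac12\|\Pi_cy\|_s\le d(\psi,\M)\le2\|\Pi_cy\|_s .
\end{equation}
Put $y(\tau)=\T^{-1}(\psi(\tau))$, $q(\tau)=Q(y(\tau))^{1/2}$ and $\eta=\max\{q(0),e^{-\mu_*\hbar/\mu}\}$. By \eqref{equiv} and \eqref{dist}, $\eta\le R+1$ and $\eta\le2\delta$.

Let $J$ be the maximal interval containing $0$ on which the solution exists, $\|\psi\|_s<r-1$ and $q<2\eta$. We have $q^2=Q(\tilde y)$ and $dQ(\tilde y)Y^\tau(\tilde y)=dQ(y)Y(y)$, because $Q$ is invariant under $U_\tau$. So Lemmas \ref{cubic}, \ref{conj} and \ref{iter} give, on $J$,
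\[
\Big|\frac{d}{d\tau}q^2\Big|\le C\mu\big(q^3+q\,e^{-2\mu_*\hbar/\mu}\big)\le C_1\mu\eta^3 .
\]
Hence $q^2\le2\eta^2$ at all times in $J$ with $|\tau|\le1/(C_1\mu\eta)$. Conservation of the $L^2$ norm and \eqref{spec} give $\|\Pi\psi\|_s\le2^{s/2}$. So on $J$ we also have
\[
\|\psi\|_s\le\|\Pi\psi\|_s+\|\Pi_cy\|_s+1\le2^{s/2}(1+2\eta)+1\le r-2 .
\]
By continuity, $J$ contains all $\tau$ with $|\tau|\le1/(C_1\mu\eta)$. This covers $|t|\le\hbar/(2C_1\mu\delta)$.

For these times $\|\Pi_cy\|_s\le C\delta$. The first estimate in \eqref{concl} follows from \eqref{dist}. The second follows from $\|\psi-y\|_s\le C\mu/\hbar$ and $\delta\le d_0+\mu/(\mu_*\hbar)$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm-alg}}\label{algebra}

We compare $\|\cdot\|_s$ with a weighted Sobolev norm. For $V$ comparable to $\langle x\rangle^m$ such comparisons go back to \cite{YZ}, and the weight is $\sqrt V$. Hypothesis \ref{hyp} allows the derivatives of $V$ to be much larger than $V$, so we include them in the weight. The first step below is Kohn's commutator argument, in the form used in \cite{HM}.

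Write $\partial=\hbar\,d/dx$, $V_j=\partial^jV$ and $\|\cdot\|=\|\cdot\|_{L^2}$. Fix an integer $M\ge m$, so that $|V_j|\le C_j$ for $j\ge M$. Let $p=2(M+1)!$, and for $0\le k\le M$ put
\[
w_k:=\Big(1+\sum_{k\le j<M}V_j^{\,p/(j+2)}\Big)^{1/p},\qquad w:=w_0 .
\]
The exponents $p/(j+2)$ are even integers. The weights are smooth, with polynomially bounded derivatives, and $w=w_0\ge\dots\ge w_M=1$. Moreover
\begin{equation}\label{weights}
|V_j|\le C_jw_k^{j+2}\quad(j\ge k),\qquad |\partial w_k|\le Cw_kw_{k+1}\quad(k<M).
\end{equation}
The first bound is immediate. The second follows from it on differentiating $w_k^p$, since $w_k^{p-j-2}w_{k+1}^{j+3}\le w_k^pw_{k+1}$.

\begin{lemma}\label{norms}
For every integer $s\ge0$, the norms $\|\psi\|_s$ and
\[
[\psi]_s:=\sum_{l=0}^s\|w^{s-l}\partial^l\psi\|
\]
are equivalent on Schwartz functions, uniformly in $0<\hbar\le1$.
\end{lemma}

\begin{proof}
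The case $s=0$ is trivial.

\emph{The case $s=1$.} Since $V\le w^2$, we have $\|\psi\|_1^2=\|\partial\psi\|^2+\|V^{1/2}\psi\|^2\le[\psi]_1^2$. For the converse, normalize $[\psi]_1=1$ and put $A_j=\|w^{-j-1}V_j\psi\|$. Then $A_0\le\|\psi\|_1\le1$. Integrating by parts and using \eqref{weights},
\begin{align*}
A_{j+1}^2&=-\int V_j\,\partial\big(V_{j+1}w^{-2j-4}|\psi|^2\big)dx\\
&\le C\int w^{-j-1}|V_j\psi|\,\big(w|\psi|+|\partial\psi|\big)dx\le CA_j .
\end{align*}
Thus $A_j\le C\|\psi\|_1^{1/2^M}$ for $j<M$. Since $V\ge1$, at each point $w^{j+2}\le C|V_j|$ for some $j<M$. Hence $\|w\psi\|\le C\sum_{j<M}A_j$. We conclude that $1=[\psi]_1\le C\|\psi\|_1^{1/2^M}$, that is $\|\psi\|_1\ge C^{-1}$.

\emph{The case $s\ge2$.} As $\|\psi\|_s=\|H_0\psi\|_{s-2}$, by induction it suffices to show that $S:=[H_0\psi]_{s-2}$ is comparable to $[\psi]_s$. Leibniz's rule and \eqref{weights} give $S\le C[\psi]_s$.

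For the converse put $I_k=\|w_k^s\psi\|$. For real $\phi$ one has
\[
\|\phi\psi\|_1^2=\operatorname{Re}\int\phi^2\bar\psi H_0\psi\,dx+\|\psi\,\partial\phi\|^2 .
\]
Take $\phi=w_k^{s-1}$ with $k<M$. The case $s=1$, \eqref{weights} and H\"older's inequality yield
\begin{equation}\label{descent}
I_k^2\le[w_k^{s-1}\psi]_1^2\le C\big(SI_k+I_k^{2-2/s}I_{k+1}^{2/s}\big).
\end{equation}
So $I_k\le C(S+I_{k+1})$. Since $I_M=\|\psi\|\le\|H_0\psi\|\le S$, we obtain $I_k\le CS$ for all $k$. Then \eqref{descent} with $k=0$, together with $|\partial w|\le Cw^2$, gives $\|w^{s-1}\partial\psi\|\le CS$. This bounds the terms $l=0,1$ of $[\psi]_s$. The others follow by induction on $l$, because $\partial^2\psi=V\psi-H_0\psi$ implies
\[
\|w^{s-l-2}\partial^{l+2}\psi\|\le S+C\sum_{j\le l}\|w^{s-j}\partial^j\psi\|,\qquad 0\le l\le s-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Finite sums of eigenfunctions are dense in $\X^s$, so we may take $\psi$ and $\phi$ in the Schwartz class. From $\|\phi\|_{L^\infty}^2\le2\hbar^{-1}\|\phi\|\,\|\partial\phi\|$ we get
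\[
\|\partial^j\phi\|_{L^\infty}\le C\hbar^{-1/2}[\phi]_s,\qquad j<s .
\]
By Leibniz's rule, $[\psi\phi]_s$ is bounded by a finite sum of terms $C\|w^{s-j-l}\partial^l\psi\,\partial^j\phi\|$ with $j+l\le s$. In each term at least one of $j$, $l$ is smaller than $s$. We estimate the corresponding factor in $L^\infty$, and the other one, together with the weight, in $L^2$. This gives $[\psi\phi]_s\le C\hbar^{-1/2}[\psi]_s[\phi]_s$, and Lemma \ref{norms} concludes the proof.
\end{proof}

\end{document}
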